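# A short proof of the Hundertmark–Pattakos–Schulz bound on the excess charge of atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof that a nucleus of charge $Z\ge1$ binds fewer than $1.1185\,Z+3.81\,Z^{1/3}$ electrons. It yields the main theorem of Hundertmark, Pattakos and Schulz and both of their explicit bounds. The main step is a direct inequality for $N$ point charges. In logarithmic radial coordinates, every non-radial Legendre term of the weighted Coulomb kernel is positive definite, and the singularity can be removed without destroying this property.

## 1. Introduction

Consider the Hamiltonian
$$
H_N=\sum_{i=1}^N\Big(-\frac12\Delta_i-\frac{Z}{|x_i|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}
$$
on $\bigwedge^N L^2(\mathbb R^3;\mathbb C^2)$. Put $E_N=\inf\sigma(H_N)$ and $E_0=0$. As in [1], define
$$
N_c(Z)=\max\{N: E_N<E_{N-1}\},\qquad b(s)=\max_{0\le \xi\le1}\frac{1+\xi^{s-1}}{1+\xi^s}.
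$$

### Known results

Lieb [2], using an idea of Benguria, proved $N_c<2Z+1$. Nam [3] proved $N_c<1.22Z+3Z^{1/3}$. The main theorem of Hundertmark, Pattakos and Schulz [1, Theorem 2.2] states that
$$
N_c(Z)<b(s)Z+C(s)Z^{1/3}\qquad\text{for every } s\in(1,3].
$$
Here $b(2)\approx1.2071$ and $b(3)\approx1.1184$. Their Propositions 2.4 and 2.5 give the explicit forms
$$
\begin{aligned}
N_c&<b(2)Z+2.96Z^{1/3} &&(Z\ge2),\\
N_c&<b(3)Z+3.90Z^{1/3}+0.0134+0.184Z^{-1/3}+0.0196Z^{-2/3} &&(Z\ge4).
\end{aligned}
$$
To my knowledge, these are the best bounds with numerical constants, except for small $Z$.

Stronger results are known for large $Z$. Lieb, Sigal, Simon and Thirring [4] proved $N_c/Z\to1$ by a compactness argument and many-body localization. This was sharpened to $N_c\le Z+O(Z^{5/7})$ in [5, 6]. A recent OpenAI preprint [7] gives a multiscale argument for $N_c\le Z+C$. Together with Lieb's bound, each of these implies that some $C(s)$ exists, but none supplies a numerical value. None of them is used here.

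### The result

**Theorem.** *For all real $Z\ge1$ and all $s\in(1,3]$,*
$$
N_c(Z)<b(s)Z+3.81\,Z^{1/3}. \tag{1}
$$
*In particular, $N_c(Z)<1.1185Z+3.81Z^{1/3}$. Moreover, for all $Z\ge1$,*
$$
N_c(Z)<b(2)Z+2.96\,Z^{1/3}. \tag{2}
$$

This contains the three statements of [1] quoted above. Charges $Z<1$ and other spins are covered in Section 5.

### What is new

The gain in the constants is small; the contribution is the proof. We keep the Benguria–Lieb–Nam strategy of multiplying the Schrödinger equation by a weight. The weights $|x|^s$ with $s\le3$ and the constant $b(s)$ come from [1].

The difficulty in this strategy is to bound $\sum_{i\ne j}|x_i|^s/|x_i-x_j|$ from below. In [1] this takes Sections 4 and 5 and most of the appendix. There, a variational problem over measures is reduced to radial measures by regularized potentials and an improved Hardy inequality. The point charges are then smeared over spheres, and the resulting multipole errors are estimated, in part by computer.

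Lemma 1 below replaces all of this by bounding one finite sum from above and from below. It gives a positive-definiteness argument of the kind that [1, Remark 4.4] notes is missing. Discarding positive definite terms from a minorant is the idea of the Delsarte–Yudin bounds for points on a sphere [8]. What is new is a minorant adapted to the weighted Coulomb kernel in $\mathbb R^3$.

We also replace the Lieb–Thirring inequality and the sharp moment inequality used in [1] by classical shell counting.

### Standard facts used

We use the following results without proof.

* **HVZ theorem** (see, e.g., [9]). If $E_N<E_{N-1}$, then $E_N$ is an eigenvalue of $H_N$.
* **Hardy's inequality.** For $u\in H^1(\mathbb R^3)$, $\int|\nabla u|^2\ge\frac14\int|u|^2/|x|^2$.
* **Pauli principle.** In a normalized antisymmetric state, the expectation of $\sum_{i=1}^Nh_i$ is at least the sum of the $N$ lowest eigenvalues of the one-body operator $h$. We apply this only to hydrogen and to the harmonic oscillator.
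* **Legendre polynomials.** For $|c|\le1$ and $0\le z<1$, we have $|P_\ell(c)|\le1$ and $(1-2cz+z^2)^{-1/2}=\sum_{\ell\ge0}z^\ell P_\ell(c)$. By the addition theorem, the matrix $(P_\ell(e_i\cdot e_j))$ is positive semidefinite for any unit vectors $e_i\in\mathbb R^3$.
* **Positive matrices.** The matrix $(e^{-(u_i-u_j)^2})$ is positive semidefinite for any real $u_i$. Entrywise products of positive semidefinite matrices are positive semidefinite (Schur).

## 2. An inequality for point charges

**Lemma 1.** *Let $1<s\le3$ and let $x_1,\dots,x_N\in\mathbb R^3\setminus\{0\}$ be distinct. Put $r_i=|x_i|$ and $n=N/b(s)$. Then*
$$
\sum_{i\ne j}\frac{r_i^s}{|x_i-x_j|}\ \ge\ \Big[n-\frac32\Big(\frac{s^2n}{4}\Big)^{1/3}\Big]\sum_i r_i^{s-1}.
$$

*Proof.* Call the left side $S$, and let $M=\sum_i r_i^{s-1}$. Put
$$
a=\frac{s-1}2\in(0,1],\qquad m_i=r_i^{a},\qquad t_{ij}=\log r_i-\log r_j,\qquad c_{ij}=\frac{x_i\cdot x_j}{r_ir_j}.
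$$
We have $|x_i-x_j|^2=r_ir_j(2\cosh t_{ij}-2c_{ij})$ and $\frac12(r_i^s+r_j^s)=(r_ir_j)^{s/2}\cosh(st_{ij}/2)$. Symmetrizing in $i$ and $j$ therefore gives
$$
S=\sum_{i\ne j}m_im_jK(t_{ij},c_{ij}),\qquad K(t,c)=\frac{\cosh(st/2)}{\sqrt{2\cosh t-2c}}.
$$
For $\varepsilon>0$, define a regularized sum that includes the diagonal:
$$
S_\varepsilon=\sum_{i,j}m_im_jK(\tau_{ij},c_{ij}),\qquad \tau_{ij}=\sqrt{t_{ij}^2+\varepsilon^2}.
$$

*Upper bound.* The function $v\mapsto\cosh\sqrt v=\sum_k v^k/(2k)!$ is convex on $[0,\infty)$. Hence, for real $p,q$,
$$
\cosh\sqrt{p^2+q^2}\le\tfrac12\big(\cosh(p+q)+\cosh(p-q)\big)=\cosh p\,\cosh q .
$$
Replacing $t_{ij}$ by $\tau_{ij}$ increases the denominator of $K$, so for $i\ne j$
$$
K(\tau_{ij},c_{ij})\le\cosh(s\varepsilon/2)\,K(t_{ij},c_{ij}). \tag{3}
$$
On the diagonal, $K(\varepsilon,1)\le\cosh(s\varepsilon/2)/\varepsilon$, because $2\cosh\varepsilon-2\ge\varepsilon^2$. Thus
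$$
S_\varepsilon\le\cosh(s\varepsilon/2)\,(S+M/\varepsilon). \tag{4}
$$

*Lower bound.* For $\tau>0$, the Legendre generating function with $z=e^{-\tau}$ gives
$$
K(\tau,c)=\frac12\sum_{\ell\ge0}\big(e^{-(\ell-a)\tau}+e^{-(\ell+1+a)\tau}\big)P_\ell(c). \tag{5}
$$
For each $\lambda\ge0$ the matrix $(e^{-\lambda\tau_{ij}})$ is positive semidefinite. Indeed, the classical subordination formula [10, Chapter I] writes it as a positive mixture of Gaussian matrices in the variables $\log r_i$:
$$
e^{-\lambda\tau_{ij}}=\int_0^\infty e^{-\lambda^2t_{ij}^2/(4v)}\;e^{-v-\lambda^2\varepsilon^2/(4v)}\,\frac{dv}{\sqrt{\pi v}} .
$$
Since $a\le1$, this applies to both exponentials in (5) whenever $\ell\ge1$. The matrix $(P_\ell(c_{ij}))$ is also positive semidefinite. By Schur's theorem, every term with $\ell\ge1$ makes a nonnegative contribution to $S_\varepsilon$.

By the definition of $b(s)$, the term $\ell=0$ in (5) satisfies
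$$
\frac{e^{a\tau}}2\big(1+e^{-s\tau}\big)\ge\frac{e^{a\tau}}{2b(s)}\big(1+e^{-(s-1)\tau}\big)=\frac{\cosh(a\tau)}{b(s)} .
$$
Using $\tau_{ij}\ge|t_{ij}|$, we obtain
$$
S_\varepsilon\ge\frac1{b(s)}\sum_{i,j}m_im_j\cosh(at_{ij})=\frac1{b(s)}\sum_{i,j}\frac{r_i^{s-1}+r_j^{s-1}}2=nM. \tag{6}
$$

*Conclusion.* Combining (4) and (6) with $1/\cosh p\ge e^{-p^2/2}\ge1-p^2/2$ gives
$$
\frac SM\ge n-\frac{s^2n\,\varepsilon^2}{8}-\frac1\varepsilon .
$$
Choose $\varepsilon=(s^2n/4)^{-1/3}$. ∎

## 3. Two estimates for the ground state

The arguments in this section are standard, and we give them in full. Let $Z>0$ and $N\ge2$, and suppose that $\delta:=E_{N-1}-E_N>0$. Let $\psi$ be a normalized ground state of $H_N$. Write $\langle F\rangle=\int F|\psi|^2$, with spins summed, and put $r=|x_1|$.

The first estimate is the weighted argument of [2, 3, 1]. We truncate the weight, so no decay theorem for $\psi$ is needed.

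**Lemma 2.** *For $s=1,2,3$, the moment $\langle r^s\rangle$ is finite, and*
$$
\delta\langle r^s\rangle+\sum_{j=2}^N\Big\langle\frac{r^s}{|x_1-x_j|}\Big\rangle\le Z\langle r^{s-1}\rangle+\frac{s^2-1}8\langle r^{s-2}\rangle . \tag{7}
$$

*Proof.* For $L>0$ let $f=\min(r,L)^{s/2}$. This function is bounded and satisfies $|\nabla f|\le sf/(2r)$. By Hardy's inequality, $f\psi$ and $f^2\psi$ belong to $H^1$, and
$$
\operatorname{Re}\int\nabla_1(f^2\bar\psi)\cdot\nabla_1\psi=\|\nabla_1(f\psi)\|^2-\langle|\nabla f|^2\rangle\ge\frac{1-s^2}4\Big\langle\frac{f^2}{r^2}\Big\rangle .
$$
Now test the differential equation $(H_N-E_N)\psi=0$ with $f^2\psi$ and take real parts. Use the decomposition
$$
H_N=H_{N-1}-\frac12\Delta_1-\frac Zr+\sum_{j=2}^N\frac1{|x_1-x_j|},
$$
where $H_{N-1}$ acts on particles $2,\dots,N$. This operator commutes with $f$, and $f\psi$ is antisymmetric in those particles. So $H_{N-1}-E_N$ contributes at least $\delta\langle f^2\rangle$, and
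$$
\delta\langle f^2\rangle+\sum_{j=2}^N\Big\langle\frac{f^2}{|x_1-x_j|}\Big\rangle\le Z\Big\langle\frac{f^2}r\Big\rangle+\frac{s^2-1}8\Big\langle\frac{f^2}{r^2}\Big\rangle .
$$
Monotone convergence as $L\to\infty$ gives (7). For $s=1$ its right side equals $Z$. Taking $s=1,2,3$ in turn shows that the moments are finite. ∎

For $s=1$, symmetry and the triangle inequality show that each term of the sum in (7) is at least $\frac12$. This recovers Lieb's bound in the form
$$
N\le2Z+1. \tag{8}
$$

The second estimate controls the last term in (7). It is the only step that fails for bosons. The use of the virial theorem follows [3, 1], and the oscillator bound is a form of the well-known uncertainty relation for fermions (cf. [11]).

**Lemma 3.** *With $k_2=0.86$ and $k_3=1.4$,*
$$
\frac{s^2-1}8\,\frac{\langle r^{s-2}\rangle}{\langle r^{s-1}\rangle}\le k_s\,ZN^{-2/3}\qquad(s=2,3).
$$

*Proof.* Let $T=\frac12\sum_i\|\nabla_i\psi\|^2$ and $\Lambda=Z^2(3N/2)^{1/3}$. We claim that, for all $\omega>0$,
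$$
T-ZN\langle r^{-1}\rangle\ge-\Lambda, \tag{9}
$$
$$
T+\tfrac12\omega^2N\langle r^2\rangle\ge\tfrac14\omega\,(3N)^{4/3}. \tag{10}
$$
By the Pauli principle, each left side is at least the sum $\Sigma(N)$ of the $N$ lowest eigenvalues of the corresponding one-body operator. The function $\Sigma$ is affine between consecutive closed shells, and both right sides are convex in $N$. So it suffices to compare them when exactly $k\ge0$ shells are filled. Multiplicities below include spin.

* The operator $-\frac12\Delta-Z/|x|$ has eigenvalues $-Z^2/(2j^2)$ of multiplicity $2j^2$, for $j\ge1$. Thus $N=\frac13k(k+1)(2k+1)\ge\frac23k^3$ and $\Sigma(N)=-Z^2k$. This gives (9).
* The operator $\frac12(-\Delta+\omega^2|x|^2)$ has eigenvalues $\omega(j+\frac12)$ of multiplicity $j(j+1)$, for $j\ge1$. Thus $N=\frac13k(k+1)(k+2)\le\frac13(k+1)^3$ and $\Sigma(N)=\frac34\omega(k+1)N$. This gives (10).

The dilated state $\lambda^{3N/2}\psi(\lambda\,\cdot)$ has energy $\lambda^2T+\lambda(E_N-T)$, which is minimal at $\lambda=1$. Hence $T=-E_N$. The repulsion is positive, so (9) gives $E_N\ge-\Lambda$, and therefore $T\le\Lambda$.

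Insert $T\le\Lambda$ into (9) and (10), and optimize over $\omega$ in the latter. This gives
$$
ZN\langle r^{-1}\rangle\le2\Lambda,\qquad 2\Lambda N\langle r^2\rangle\ge\tfrac1{16}(3N)^{8/3}.
$$
By the Cauchy–Schwarz inequality,
$$
\frac1{\langle r\rangle}\le\langle r^{-1}\rangle\le12^{1/3}ZN^{-2/3},\qquad
\frac{\langle r\rangle}{\langle r^2\rangle}\le\langle r^2\rangle^{-1/2}\le\Big(\frac43\Big)^{7/6}ZN^{-2/3}.
$$
Finally, $\frac38\,12^{1/3}<0.86$ and $(4/3)^{7/6}<1.4$. ∎

## 4. Proof of the theorem

The substitution $v=\xi^s$ gives $b(s)=\max_{0\le v\le1}(1+v^{1-1/s})/(1+v)$, which is nonincreasing in $s$. It therefore suffices to prove (2) and the case $s=3$ of (1).

Let $Z\ge1$ and $E_N<E_{N-1}$. Since $b(s)\ge1$, we may assume $N>Z$. Then $N\ge2$, and (8) gives
$$
u:=(N/Z)^{1/3}\in[1,3^{1/3}].
$$

Let $s\in\{2,3\}$ and $b=b(s)$. Take the expectation of Lemma 1 and use the symmetry of $|\psi|^2$. Lemmas 2 and 3 then give
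$$
\frac Nb-\frac32\Big(\frac{s^2N}{4b}\Big)^{1/3}\le\frac1{\langle r^{s-1}\rangle}\sum_{j=2}^N\Big\langle\frac{r^s}{|x_1-x_j|}\Big\rangle\le Z+k_sZN^{-2/3}.
$$
Multiplying by $b$ and rearranging,
$$
N\le bZ+\big(Au+Bu^{-2}\big)Z^{1/3},\qquad A=\frac32\Big(\frac{sb}2\Big)^{2/3},\quad B=bk_s . \tag{11}
$$

It remains to evaluate the constants. The number $b(s)$ is the least $\beta\ge1$ for which $\beta(1+\xi^s)-1-\xi^{s-1}\ge0$ on $[0,1]$. This expression is smallest at $\xi=(s-1)/(s\beta)$. Its value there is $\beta-1-\frac1{4\beta}$ for $s=2$, and $\beta-1-\frac4{27\beta^2}$ for $s=3$. Hence
$$
b(2)=\tfrac12(1+\sqrt2)<1.2072,\qquad b(3)<1.1185.
$$

The function $g(u)=Au+Bu^{-2}$ is convex, so its maximum on $[1,3^{1/3}]$ is attained at an endpoint. Using $3^{1/3}<1.4423$ and $3^{-2/3}<0.4808$, we get the following upper bounds.

| $s$ | $A$ | $B$ | $g(1)$ | $g(3^{1/3})$ |
|---|---|---|---|---|
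| 2 | 1.701 | 1.039 | 2.740 | 2.953 |
| 3 | 2.118 | 1.566 | 3.684 | 3.808 |

Inserting these into (11) proves (2) and (1). ∎

## 5. Remarks

**Small charges.** One electron is bound for every $Z>0$, so no bound of the form (1) can hold as $Z\to0$. This is the only obstruction. If $Z<1$ and $N_c\ge2$, then (8) forces $N_c=2$ and $Z\ge\frac12$, and the right sides of (1) and (2) exceed $2$. Thus the theorem holds for every $Z>0$ with $N_c(Z)\ge2$.

**Other spins.** With $q$ spin states, the multiplicities in Lemma 3 are multiplied by $q/2$. This multiplies $k_s$ by $(q/2)^{2/3}$. Inequality (11) holds with this one change, and the leading coefficient $b(s)$ is the same.

**The radial reduction.** The proof of Lemma 1 also yields the symmetrization inequality [1, Lemma 4.3], which we did not need. For $1<s\le3$ and any finite positive measure $\mu$ on $\mathbb R^3\setminus\{0\}$,
$$
\iint\frac{|x|^s+|y|^s}{|x-y|}\,d\mu(x)\,d\mu(y)\ge\iint\frac{|x|^s+|y|^s}{\max(|x|,|y|)}\,d\mu(x)\,d\mu(y).
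$$
By monotone convergence, we may assume that $\mu$ has compact support in $\mathbb R^3\setminus\{0\}$. Integrate the pointwise bound (3) against $|x|^a|y|^a\,d\mu(x)\,d\mu(y)$. The series (5) converges uniformly on the support, and its terms with $\ell\ge1$ are continuous positive semidefinite kernels, so they may be discarded. Letting $\varepsilon\to0$ in the term $\ell=0$ gives the claim.
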